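# A short proof that the Poincaré series of a plane curve singularity is its Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Campillo–Delgado–Gusein-Zade theorem. It rests on one observation: raising the weight of a curvette $\phi$ does not change the filtration induced modulo $\phi$. Each such change therefore multiplies the Poincaré series by an explicit factor. Finitely many of them lead from the multiplicity filtration to the filtration defined by the curve.

## 1. The theorem, earlier proofs, and what is new

Let $R=\mathbb C\{x,y\}$, and let $C$ be a reduced plane curve germ with branches $C_i=\{f_i=0\}$, $1\le i\le r$. For $g\in R$, let $v_i(g)=(f_i\cdot g)$ be the intersection multiplicity, that is, the order of $g$ in a uniformizing parameter of $C_i$. For $a\in\mathbb Z^r$ put
$$J(a)=\{g\in R: v_i(g)\ge a_i\text{ for all }i\}.$$
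These ideals contain $f_1\cdots f_r$, so the quotients below are the same in $R$ as in $\mathcal O_C$. Write $e=(1,\dots,1)$ and $t^a=t_1^{a_1}\cdots t_r^{a_r}$. The *Poincaré series* $P_C\in\mathbb Z[[t_1,\dots,t_r]]$ is defined by
$$(t^e-1)\,P_C=\prod_{i=1}^r(t_i-1)\cdot\sum_{a\in\mathbb Z^r}\dim\frac{J(a)}{J(a+e)}\;t^a. \tag{1}$$
Let $F_a\subset(\mathbb C^*)^r$ be the set of $r$-tuples of leading coefficients, along the branches, of the germs $g$ with $v(g)=a$. Put $\mathbb PF_a=F_a/\mathbb C^*$.

Fix an embedded resolution of $C$ with nonempty exceptional divisor $E=\bigcup E_\tau$. Let $\operatorname{ord}_\tau$ be the order of vanishing along $E_\tau$, and put $m^\tau=(\operatorname{ord}_\tau f_1,\dots,\operatorname{ord}_\tau f_r)$. Let $E_\tau^\circ$ be $E_\tau$ minus the other components of the total transform of $C$.

**Theorem** (Campillo, Delgado, Gusein-Zade [1]). *For every $r\ge1$,*
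$$P_C=\sum_{a\in\mathbb Z_{\ge0}^r}\chi(\mathbb PF_a)\,t^a=\prod_\tau\bigl(1-t^{m^\tau}\bigr)^{-\chi(E_\tau^\circ)}. \tag{2}$$
*In particular, for $r>1$ both series equal the Alexander polynomial $\Delta^C$ of the link of $C$.*

The last sentence is Theorems 1 and 2 of [1]. It follows from (2) by the topological formula of Eisenbud and Neumann [6, Theorem 12.1]: for $r>1$, the product in (2) is the polynomial $\Delta^C$, normalized by $\Delta^C(0)=1$. That formula is the working definition of $\Delta^C$ in [1], and we use it in the same way. We prove (2) from basic properties of point blow-ups.

**Earlier proofs.**

- The original proof [1] is a long combinatorial analysis of the resolution graph and the semigroup of values.
- The simplest proof I know is the second one by the same authors [2]; see also [3, §3]. It writes $P_C$ as an integral with respect to the Euler characteristic over the projectivized space of germs. It refines the resolution according to the degree being computed, and maps germs to symmetric powers of the curves $E_\tau^\circ$. It then shows that the fibres are affine spaces, and applies Fubini's theorem and Macdonald's formula.
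- Némethi [7] treats rational surface singularities in general, using Riemann–Roch, a vanishing theorem and Laufer's computation sequences.
- Almirón and Moyano-Fernández [8] match a recursive factorization of $P_C$ with the cabling construction of the link.

**What is new.** The contribution is the proof. Its key statement, which to my knowledge is new, is the *sliding rule* (Proposition 3). This is an equality of ideals, proved by cancelling leading terms. One rule handles both the blow-ups (§4) and the passage from exceptional divisors to branches (§5).

Compared with [2], we need no integration over function spaces, constructibility in jet spaces, fibration or Fubini argument, or symmetric powers. We use one fixed resolution and finitely many exact identities. No sheaf cohomology or structure theory of semigroups is used in their place.

**Credit for ingredients.** Lemma 1 is a standard exact sequence. The single cancellation step inside Lemma 2 appears in Delgado–Galindo–Núñez [5, §1], and the constant-ratio argument behind it is used in [1]. Raising the weight of a curvette is a geometric form of MacLane's augmentation of valuations [9]. The formula of Proposition 4 is due to Delgado and Gusein-Zade [4], who proved it by integration; its relation to $P_C$ is studied in [5] and [7]. Everything we use from these sources is proved below.

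## 2. Poincaré series modulo an element

Let $w=(w_1,\dots,w_r)$ be a tuple of valuations $R\to\mathbb Z_{\ge0}\cup\{\infty\}$, each positive exactly on the maximal ideal. Repetitions are allowed. Put
$$J_w(a)=\{g\in R:w(g)\ge a\},\qquad h_w(a)=\dim R/J_w(a).$$
The dimension is finite because $J_w(a)$ contains a power of the maximal ideal.

For $I\subset\{1,\dots,r\}$ let $e_I$ be its indicator vector. For any function $h:\mathbb Z^r\to\mathbb Z$ put
$$\partial h=-\prod_i(1-t_i^{-1})\cdot\sum_a h(a)t^a=-\sum_a\Bigl(\sum_I(-1)^{|I|}h(a+e_I)\Bigr)t^a .$$
Define $P_w=\partial h_w$. This is a power series, since $h_w(a+e_{\{i\}})=h_w(a)$ whenever $a_i<0$.

**The first equality in (2).** Take $w=v=(v_1,\dots,v_r)$. The sum in (1) equals $(t^{-e}-1)\sum h_v(a)t^a$. Hence the right side of (1) is $(t^e-1)P_v$, and $P_C=P_v$.

Taking the coefficient of order $a_i$ on each branch $C_i$ embeds $J(a)/J(a+e)$ in $\mathbb C^r$. The set $F_a$ is the part of this subspace where no coordinate vanishes. The coordinates indexed by $I$ all vanish exactly on $J(a+e_I)/J(a+e)$. Since $\chi(\mathbb PW)=\dim W$ for a vector space $W$, inclusion–exclusion gives, as in [1],
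$$\chi(\mathbb PF_a)=\sum_I(-1)^{|I|}\bigl(h_v(a+e)-h_v(a+e_I)\bigr).$$
The terms $h_v(a+e)$ cancel, leaving the coefficient of $t^a$ in $P_v$.

It remains to compute $P_v$. We set $t^b=0$ if some $b_i=\infty$.

**Lemma 1.** *For $\phi\in R$,*
$$(1-t^{w(\phi)})\,P_w=\partial\bigl(a\mapsto\dim R/(J_w(a)+(\phi))\bigr).$$

*Proof.* Take dimensions in the exact sequence
$$0\to R/(J_w(a):\phi)\xrightarrow{\ \cdot\phi\ }R/J_w(a)\to R/(J_w(a)+(\phi))\to0$$
and apply $\partial$. If $w(\phi)$ is finite, then $(J_w(a):\phi)=J_w(a-w(\phi))$, so the left term contributes $t^{w(\phi)}P_w$. If some $w_i(\phi)=\infty$, the left term is independent of $a_i$ and contributes $0$. ∎

## 3. The sliding rule

A *modification* $\pi:X\to(\mathbb C^2,0)$ is a composition of one or more point blow-ups over the origin. Its exceptional divisor $E=\bigcup E_\tau$ is a normal crossing union of projective lines with nondegenerate intersection matrix.

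We regard germs $g\in R$ as functions near $E$, and write $\tilde g$ for the strict transform of the divisor of $g\neq0$. The principal divisor $\tilde g+\sum(\operatorname{ord}_\tau g)E_\tau$ has intersection number zero with every component of $E$. Nondegeneracy therefore gives:

**(A)** *The vector of orders $(\operatorname{ord}_\tau g)_\tau$ is determined by the vector $(\tilde g\cdot E_\tau)_\tau$.*

Let $p\in E_\sigma$ be a smooth point of $E$, and choose coordinates $(u,z)$ centred at $p$ with $E=\{u=0\}$. An irreducible equation $\phi\in R$ of the branch $\pi(\{z=0\})$ is called a *curvette* of $E_\sigma$ at $p$. Thus $\tilde\phi=\{z=0\}$, and $u$ is a uniformizing parameter of this branch. By (A), all curvettes of $E_\sigma$ have the same orders along the components of $E$.

Expand $g\in R$ at $p$ as $g(u,z)=\sum c_{jk}u^jz^k$. For $\alpha\in\mathbb Z_{>0}$ and $\beta\in\mathbb Z_{\ge0}\cup\{\infty\}$, define the monomial valuation
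$$\mu_{\alpha,\beta}(g)=\min\{\alpha j+\beta k: c_{jk}\ne0\},\qquad\text{where }\infty\cdot0=0 .$$
The two extreme cases are
$$\mu_{\alpha,0}(g)=\alpha\operatorname{ord}_\sigma g,\qquad \mu_{\alpha,\infty}(g)=\alpha\,(\phi\cdot g).$$
In particular $\operatorname{ord}_\sigma g\le(\phi\cdot g)$. We also have:

**(B)** *If $\tilde g$ misses $p$, then $g(u,z)=u^\ell\cdot\text{unit}$ for some $\ell$, so $\mu_{\alpha,\beta}(g)=\alpha\ell$ for every $\beta$. In particular $\operatorname{ord}_\sigma g=(\phi\cdot g)$.*

**Lemma 2.** *Every $g\in R\setminus(\phi)$ is congruent modulo $\phi$ to a germ $g^*\in R$ whose strict transform misses $p$, and such that $g^*/g$ is holomorphic at every point of $E\setminus\{p\}$.*

*Proof.* Suppose $\tilde g$ passes through $p$. Write $g=g_1g_2$, where $g_1$ collects the irreducible factors whose strict transforms pass through $p$. Then $\tilde g_1$ meets $E$ only at $p$. Put $k=\tilde g_1\cdot E_\sigma\ge1$.

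By (A), $\phi^k$ and $g_1$ have the same order along every component of $E$. So $\psi=\phi^k/g_1$ is holomorphic and nonzero at every point of $E\setminus\{p\}$. Its restriction to $E_\sigma\cong\mathbb P^1$ is a rational function with no zero or pole outside one point, hence a constant $c\ne0$. Put
$$g'=g-c^{-1}\phi^kg_2=(1-\psi/c)\,g .$$
Then $g'\equiv g \pmod\phi$, the ratio $g'/g$ is holomorphic along $E\setminus\{p\}$, and $\operatorname{ord}_\sigma g'>\operatorname{ord}_\sigma g$.

Repeat as long as the strict transform passes through $p$. The process stops, because $\operatorname{ord}_\sigma$ is bounded on $g+(\phi)$ by $(\phi\cdot g)<\infty$. ∎

**Proposition 3 (sliding rule).** *Let $w,w'$ be $r$-tuples such that, for each $i$, one of the following holds:*

1. *$w_i=w_i'$ is a positive integer multiple of some $\operatorname{ord}_\tau$ (possibly $\tau=\sigma$), or is the order along a branch whose strict transform misses $p$;*
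2. *$w_i=\mu_{\alpha_i,0}$ and $w_i'=\mu_{\alpha_i,\beta_i}$ for some $\alpha_i,\beta_i$.*

*Then $J_w(a)+(\phi)=J_{w'}(a)+(\phi)$ for all $a$, and*
$$(1-t^{w'(\phi)})\,P_{w'}=(1-t^{w(\phi)})\,P_w. \tag{3}$$

*Proof.* Since $w\le w'$, we have $J_w(a)\subset J_{w'}(a)$. Conversely, let $g\in J_{w'}(a)\setminus(\phi)$ and take $g^*$ from Lemma 2. We show that $g^*\in J_w(a)$.

In case 1, $w_i$ can be computed in the local ring of $X$ at a point of $E\setminus\{p\}$. There $g$ divides $g^*$, so $w_i(g^*)\ge w_i(g)\ge a_i$.

In case 2, write $g^*(u,z)=u^\ell\cdot\text{unit}$. Since $g(u,0)=g^*(u,0)$, the monomial $u^\ell$ occurs in $g$. Hence $w_i(g^*)=\alpha_i\ell\ge w_i'(g)\ge a_i$.

This proves the equality of ideals, and Lemma 1 gives (3). ∎

## 4. Sliding through the blow-ups

**Proposition 4.** *Consider a modification, and a tuple $w$ whose entries are positive integer multiples of orders along components of $E$. Let $\phi_\tau$ be a curvette of $E_\tau$, and let $d_\tau$ be the number of other components of $E$ meeting $E_\tau$. Then*
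$$P_w=\prod_\tau\bigl(1-t^{w(\phi_\tau)}\bigr)^{d_\tau-2}. \tag{4}$$

*Proof.* By (A), the choice of curvettes does not matter. We use induction on the number of blow-ups.

*One blow-up.* Here $w(g)=\operatorname{mult}(g)\,n$ for some $n\in\mathbb Z_{>0}^r$. So $h_w(a)$ counts the monomials $x^jy^k$ with $a\not\le(j+k)n$. For any $b\in\mathbb Z^r$, the operator $\partial$ sends the indicator function of $\{a:a\not\le b\}$ to
$$\prod_i(1-t_i^{-1})\sum_{a\le b}t^a=t^b .$$
Therefore $P_w=\sum_{j,k\ge0}t^{(j+k)n}=(1-t^n)^{-2}$, which is (4).

*Inductive step.* Let $X'$ be a modification with at least two blow-ups, and let $w'$ be a tuple on $X'$ as in the statement. Let $p$ be the last centre that is a smooth point of the exceptional divisor existing at that stage. (The second centre is such a point.) All later centres are crossing points, and those not lying over $p$ can be blown up before $p$.

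We thus obtain a factorization $X'\to X\to(\mathbb C^2,0)$. The first map is the blow-up of a smooth point $p\in E_\sigma$ of $E\subset X$, followed by zero or more blow-ups of crossing points of the exceptional divisor over $p$.

Choose $u,z,\phi$ at $p$ as in §3, and let $E_\rho$ be the curve created by blowing up $p$. The later blow-ups only insert curves between $E_\sigma$ and $E_\rho$, so on $X'$ we have a chain
$$E_\sigma\ -\ \cdots\ -\ E_\rho\ -\ \tilde\phi .$$
Thus $d_\sigma$ increases by one, $d_\rho=1$, and the other new curves have $d_\tau=2$. The remaining $d_\tau$ are unchanged. Moreover, $\phi$ is a curvette of $E_\sigma$ on $X$ and of $E_\rho$ on $X'$.

Each new curve is a coordinate axis in a chart obtained by composing the substitutions $(u,z)\mapsto(u,uz)$ and $(u,z)\mapsto(uz,z)$. These send distinct monomials to distinct monomials. So every entry of $w'$ belonging to a new curve has the form $\mu_{\alpha,\beta}$. Replace each such entry by $\mu_{\alpha,0}=\alpha\operatorname{ord}_\sigma$. The resulting tuple $w$ satisfies (4) on $X$, by induction.

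Choose the curvettes $\phi_\tau$ of the old curves at points other than $p$. They remain curvettes on $X'$, and $w(\phi_\tau)=w'(\phi_\tau)$ by (B). Also $w(\phi)=w(\phi_\sigma)$ by (A). Taking $\phi_\rho=\phi$, the sliding rule reads
$$P_{w'}=\frac{1-t^{w'(\phi_\sigma)}}{1-t^{w'(\phi_\rho)}}\;P_w .$$
This is exactly the change in the product (4) from $X$ to $X'$. ∎

## 5. Sliding to the branches

Let $X$ be the fixed embedded resolution of $C$. The strict transforms of the $C_i$ cross $E$ transversally at distinct smooth points $p_i\in E_{\sigma(i)}$. So $f_i$ is a curvette of $E_{\sigma(i)}$ at $p_i$. For $0\le i\le r$ put
$$w^i=(v_1,\dots,v_i,\ \operatorname{ord}_{\sigma(i+1)},\dots,\operatorname{ord}_{\sigma(r)}).$$

Choose the curvettes $\phi_\tau$ at points other than the $p_i$. Applying (B) twice gives
$$\operatorname{ord}_{\sigma(i)}\phi_\tau=(f_i\cdot\phi_\tau)=\operatorname{ord}_\tau f_i .$$
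Hence $w^0(\phi_\tau)=m^\tau$, and Proposition 4 gives
$$P_{w^0}=\prod_\tau(1-t^{m^\tau})^{d_\tau-2}.$$

The passage from $w^{i-1}$ to $w^i$ is an instance of Proposition 3 with $p=p_i$ and $\phi=f_i$: the $i$-th entry changes from $\mu_{1,0}$ to $\mu_{1,\infty}$. By (B) and then (A),
$$w^{i-1}(f_i)=w^0(f_i)=m^{\sigma(i)}.$$
On the other hand $v_i(f_i)=\infty$, so $t^{w^i(f_i)}=0$. Thus (3) becomes
$$P_{w^i}=(1-t^{m^{\sigma(i)}})\,P_{w^{i-1}} .$$
After $r$ steps we obtain
$$P_C=P_{w^r}=\prod_\tau(1-t^{m^\tau})^{d_\tau+s_\tau-2},\qquad s_\tau=\#\{i:\sigma(i)=\tau\}.$$
The curve $E_\tau^\circ$ is a sphere with $d_\tau+s_\tau$ punctures, so the exponent is $-\chi(E_\tau^\circ)$. This proves the Theorem. ∎

## 6. An example

Let $f_1=y^2-x^3$ and $f_2=x^2-y^3$. Start with $w_1=w_2=2\operatorname{mult}$, whose series is $(1-t_1^2t_2^2)^{-2}$. Four slides reach $(v_1,v_2)$.

| curvette | change | factor from (3) |
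|---|---|---|
| $y$ | $w_1$ gets weights $(2,3)$ on $(x,y)$ | $(1-t_1^2t_2^2)/(1-t_1^3t_2^2)$ |
| $x$ | $w_2$ gets weights $(3,2)$ on $(x,y)$ | $(1-t_1^2t_2^2)/(1-t_1^2t_2^3)$ |
| $f_1$ | $w_1$ becomes $v_1$ | $1-t_1^6t_2^4$ |
| $f_2$ | $w_2$ becomes $v_2$ | $1-t_1^4t_2^6$ |

The result is $P_C=\Delta^C=(1+t_1^3t_2^2)(1+t_1^2t_2^3)$.
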